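\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Pf}{{\mathbb P}_{\!f}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Hk}{{\mathcal H}}
\newcommand{\Nk}{{\mathcal N}}
\newcommand{\Ck}{{\mathcal C}}
\newcommand{\Uk}{{\mathcal U}}
\newcommand{\Lk}{{\mathcal L}}
\newcommand{\Sig}{\Sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\es}{\varnothing}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{Hausdorff measures of the multiplicative golden mean shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Xi_G$ be the set of reals in $[0,1]$ whose binary digits satisfy $x_kx_{2k}=0$ for all $k$. We prove that, for every gauge function, the Hausdorff measure of $\Xi_G$ is either zero or not $\sigma$-finite. Under a monotonicity condition on the gauge we determine which case occurs: the measure vanishes exactly when an explicit linear differential equation is oscillatory. In particular, with $s=\dim_H(\Xi_G)$, the gauge $r^s\exp(-c|\ln r|/(\ln|\ln r|)^2)$ gives measure zero if and only if $c>c_*=0.003744\ldots$, a constant which we find in closed form. Both results extend to all primitive multiplicative shifts of finite type with unequal row sums.
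\end{abstract}

\section{Introduction}

A subset of $[0,1]$ whose digit sequences form a mixing shift of finite type has positive and finite Hausdorff measure in its dimension. The standard example is given by the condition $x_kx_{k+1}=0$ on binary digits. We study its multiplicative counterpart, the ``multiplicative golden mean shift''
$$
\Xi_G:=\Bigl\{x=\sum_{k=1}^\infty x_k2^{-k}:\ x_k\in\{0,1\},\ x_kx_{2k}=0\ \mbox{for all}\ k\Bigr\}.
$$
Its Minkowski dimension was found by Fan, Liao and Ma \cite{Fan}. Kenyon, Peres and Solomyak \cite{KPS1,KPS2} proved that the Hausdorff dimension is strictly smaller:
$$
s:=\dim_H(\Xi_G)=-\log_2p=0.81137\ldots,\qquad\mbox{where}\ \ p^3=(1-p)^2,\ \ 0<p<1.
$$
Finer information is carried by the Hausdorff measures $\Hk^\phi$. Here $\phi$ is a {\em gauge}, that is, a nondecreasing function on $[0,\infty)$, positive on $(0,\infty)$, with $\phi(0+)=\phi(0)=0$. Peres and Solomyak \cite{PS} considered the gauges $r^s\exp(-c|\ln r|/(\ln|\ln r|)^\theta)$. They showed that $\Xi_G$ has non-$\sigma$-finite measure when $\theta=2$ and $c>0$ is small enough, and measure zero when $\theta<2$ and $c>0$. This left open the transition at $\theta=2$. They also asked for an argument showing that no gauge gives $\Xi_G$ positive and finite measure, and they expected their results to extend to other multiplicative shifts of finite type \cite[Remarks 2 and 3]{PS}. We settle these three points. The first theorem excludes $\sigma$-finite measures as well as finite ones, and assumes nothing about the gauge.

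\begin{theorem}\label{th-dich}
For every gauge $\phi$, the measure $\Hk^\phi$ is either zero or not $\sigma$-finite on $\Xi_G$. In fact, if $\Hk^\phi(\Xi_G)>0$, then $\Hk^\psi(\Xi_G)>0$ for some gauge $\psi$ with $\psi(r)/\phi(r)\to0$ as $r\to0$.
\end{theorem}

To say which alternative holds, write the gauge for small $r$ in the form
\begin{equation}\label{eq-gauge}
\phi(r)=r^s\exp\bigl(-|\ln r|\,g(\ln|\ln r|)\bigr).
\end{equation}
A second order linear differential equation is {\em oscillatory} if its solutions have arbitrarily large zeros.

\begin{theorem}\label{th-osc}
Let $\phi$ be a gauge of the form \eqref{eq-gauge}, where $g$ is continuous and $t^2g(t)$ is monotone for large $t$. Put
\begin{equation}\label{eq-cstar}
c_*:=\frac{p(1-p)(\ln p)^2\ln2}{(3-p)^3}=0.003744\ldots
\end{equation}
Then $\Hk^\phi(\Xi_G)=0$ if the equation
\begin{equation}\label{eq-ode}
4c_*\,y''(t)+g(t)\,y(t)=0
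\end{equation}
is oscillatory. Otherwise $\Hk^\phi$ is not $\sigma$-finite on $\Xi_G$.
\end{theorem}

The hypothesis holds for every gauge built from logarithms, exponentials and algebraic operations, since such functions are eventually monotone \cite{Hardy}. For instance, we obtain the sharp constant, the endpoint, and all the subsequent corrections.

\begin{corollary}\label{cor-logs}
For $\phi(r)=r^s\exp(-c|\ln r|/(\ln|\ln r|)^2)$ we have $\Hk^\phi(\Xi_G)=0$ if and only if $c>c_*$. More generally, let $l_0(t)=t$, $l_{j+1}=\ln l_j$, $d\ge0$, and let $\phi$ be given by \eqref{eq-gauge} with
$$
g=c_*\Bigl(\sum_{j=0}^{d-1}\frac1{(l_0\cdots l_j)^2}+\frac{\lambda}{(l_0\cdots l_d)^2}\Bigr).
$$
Then $\Hk^\phi$ is zero on $\Xi_G$ for $\lambda>1$, and not $\sigma$-finite for $\lambda\le1$.
\end{corollary}

The extension to other multiplicative shifts is stated in the last section. For arbitrary irregular gauges, Theorem~\ref{th-dich} applies, but we do not have a test that decides between its two alternatives.

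The closest parallels concern Bedford--McMullen carpets with non-uniform fibres. Lalley and Gatzouras \cite{LG} showed that their Hausdorff measure in the dimension cannot be positive and finite. Peres \cite{Peres} extended this to every gauge and proved the bounds on which those of \cite{PS} are modelled. Recently Qiu and Wang \cite{QW} proved that self-affine sets coded by subshifts with weak specification have non-$\sigma$-finite measure in their dimension whenever the Hausdorff and Minkowski dimensions differ. Other sets which are null or non-$\sigma$-finite for all gauges include a compact set constructed by Davies \cite{Davies} and the Liouville numbers \cite{EK}.

The proof of Theorem~\ref{th-dich} uses the recursion for Hausdorff content that underlies the max-flow min-cut proof of Frostman's lemma (see \cite{LP}). We show that changing a few digits prevents the flow from escaping to infinity. In the proof of Theorem~\ref{th-osc}, the product measures with a slowly varying parameter follow \cite{PS,Peres}. The upper bound is a weighted form of the telescoping argument of \cite{KPS1,KPS2}; weighted sums of entropies over several scales also appear in \cite{FH,QW}. What makes the two bounds meet is that both are governed by the same Riccati expression.

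\section{Proof of Theorem~\ref{th-dich}}\label{sec-dich}

The proofs are no longer in a general setting, so we fix integers $m,q\ge2$ and a primitive $0$-$1$ matrix $A$ of size $m\times m$ whose row sums are not all equal. Let
$$
X:=\bigl\{(x_k)\in\{0,\ldots,m-1\}^\N:\ A(x_k,x_{qk})=1\ \mbox{for all}\ k\bigr\},
$$
and let $\Xi_A$ be the image of $X$ under $\pi(x)=\sum_kx_km^{-k}$. The set $\Xi_G$ corresponds to $m=q=2$ and $A=\bigl(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\bigr)$. The {\em chains} $J(i)=\{iq^r\}_{r\ge0}$, $q\nmid i$, partition $\N$. A sequence lies in $X$ exactly when its restriction to every chain lies in the usual shift of finite type $\Sig_A$. By a {\em word} we mean a finite prefix $x_1^n=x_1\ldots x_n$ of a point of $X$, possibly empty. We write $|u|$ for the length of a word, $[u]\subset X$ for its cylinder, and $v\succeq u$ if $u$ is a prefix of $v$.

For a positive sequence $\phi_n\to0$ and $E\subset X$, let
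$$
\Nk^\phi(E):=\lim_{N\to\infty}\inf\Bigl\{\sum_j\phi_{|u_j|}:\ E\subset\bigcup_j[u_j],\ |u_j|\ge N\Bigr\}.
$$
Given a gauge $\phi$, we take $\phi_n=\phi(m^{-n})$. A set with diameter in $[m^{-n},m^{1-n})$ meets at most $m+2$ closed $m$-adic intervals of length $m^{-n}$. Therefore
$$
\Hk^\phi(E)\le\Nk^\phi(\pi^{-1}E)\le(m+2)\,\Hk^\phi(E)\qquad\mbox{for}\ E\subset\Xi_A,
$$
with no doubling assumption on $\phi$, and it suffices to study $\Nk^\phi$ on $X$. We need the mass distribution principle in the following standard form.

\begin{prop}[see \cite{RT}]\label{prop-mass}
Let $\nu$ be a finite Borel measure on $X$, let $E\subset X$ be Borel, and let $\beta>0$. If $\limsup_n\nu[x_1^n]/\phi_n\le\beta$ for $\nu$-a.e.\ $x\in E$, then $\nu(E)\le\beta\,\Nk^\phi(E)$.
\end{prop}

The {\em content} $F(u)$ of a word $u$ is the infimum of the {\em cost} $\sum\phi_{|v|}$ over all covers of $[u]$ by cylinders $[v]$ with $v\succeq u$. A cover of small cost uses only long words, so $\Nk^\phi(X)>0$ if and only if $F(\es)>0$. The content has two properties:
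\begin{gather}
F(u)=\min\Bigl\{\phi_{|u|},\ \sum_jF(uj)\Bigr\},\label{eq-rec}\\
F(u)\ \mbox{depends only on $n=|u|$ and on the digits $u_k$ with $n/q<k\le n$.}\label{eq-loc}
\end{gather}
In \eqref{eq-rec} the sum is over the digits $j$ for which $uj$ is a word. Property \eqref{eq-loc} holds because these digits determine the possible continuations of $u$.

Now let $F$ be {\em any} nonnegative function on words satisfying \eqref{eq-rec} and \eqref{eq-loc}. Call $u$ {\em saturated} if $F(u)=\phi_{|u|}$. Let $\Ck$ be the set of saturated words with no saturated proper prefix. Let $K_n$ be the set of words of length $n$ with no saturated prefix (a word counts as a prefix of itself), and let $K$ be the set of points of $X$ with no saturated prefix. An unsaturated word satisfies $F(u)=\sum_jF(uj)$, so
\begin{equation}\label{eq-flow}
F(\es)=\sum_{w\in\Ck,\ |w|\le n}\phi_{|w|}+\sum_{v\in K_n}F(v).
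\end{equation}
For the same reason, the sums in
\begin{equation}\label{eq-nu}
\nu[u]:=\lim_{n\to\infty}\ \sum_{v\in K_n,\ v\succeq u}F(v)
\end{equation}
are nonincreasing for $n\ge|u|$ and are at most $F(u)$. Thus \eqref{eq-nu} defines a finite measure $\nu$, carried by $K$, with $\nu[u]\le\phi_{|u|}$. It is the part of the flow that escapes to infinity. The main step is to show that it stays a definite factor below the bound $\phi_n$.

\begin{prop}\label{prop-gap}
There is $\delta\in(0,1)$, depending only on $A$, such that for every $(\phi_n)$ and every $F\ge0$ satisfying \eqref{eq-rec} and \eqref{eq-loc},
$$
\limsup_{n\to\infty}\frac{\nu[x_1^n]}{\phi_n}\le1-\delta\qquad\mbox{for $\nu$-a.e.}\ x.
$$
\end{prop}

\noindent{\bf Proof.}
The right Perron eigenvector $\xi$ of $A$ is not constant, since the row sums are not all equal. Fix digits $a,b$ with $\xi_b>\xi_a$. By the Perron--Frobenius theorem, $A^\ell(b,j)/A^\ell(a,j)\to\xi_b/\xi_a$ for every $j$. So we can fix $\ell$ and $\delta\in(0,1)$ such that $A^\ell$ has positive entries and
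\begin{equation}\label{eq-PF}
A^\ell(b,j)\ge\frac{1+\delta}{1-\delta}\,A^\ell(a,j)\qquad\mbox{for all}\ j.
\end{equation}

{\em Step 1: $\nu$ is almost invariant under local changes.}
For $k$ divisible by $q^\ell$ put $k^\pm=kq^{\pm\ell}$ and $S_k=\{kq^r:\ |r|<\ell\}$. Two words of the same length $n\ge k^+$ are {\em $k$-equivalent} if they agree outside $S_k$. Since $\max S_k\le n/q$, such words have the same continuations and, by \eqref{eq-loc}, the same value of $F$. Let $K_n^k$ be the set of words that are $k$-equivalent to a word of $K_n$. These words are unsaturated, and every word of $K^k_{n+1}$ extends a word of $K_n^k$. Hence replacing $K_n$ by $K_n^k$ in \eqref{eq-nu} defines a finite measure $\nu_k\ge\nu$, which gives equal mass to $k$-equivalent words. We claim that
\begin{equation}\label{eq-inv}
(\nu_k-\nu)(X)\le m^{4\ell}\sum_{w\in\Ck,\ k^-\le|w|\le k^+}\phi_{|w|}.
\end{equation}
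Indeed, let $v\in K_n^k\setminus K_n$ be $k$-equivalent to $v'\in K_n$. Then $v$ has a prefix $w\in\Ck$, while the prefix $w'$ of $v'$ of the same length is unsaturated. If $|w|\le k^-$ then $w=w'$, and if $|w|\ge k^+$ then $F(w)=F(w')$; both are impossible. So $k^-<|w|<k^+$. Given $w$, there are at most $m^{2\ell}$ possible words $w'$. For each of them, the sum of $F(v')$ over $v'\in K_n$ with $v'\succeq w'$ is at most $F(w')\le\phi_{|w|}$. Finally, $F(v)=F(v')$, and each $v'$ arises from at most $m^{2\ell}$ words $v$. Summing over $v$ and letting $n\to\infty$ gives \eqref{eq-inv}.

\smallskip
{\em Step 2: nearly saturated words rarely have the digit $a$ at a given recent site.}
Fix a large integer $N$; below, $C$ denotes constants independent of $N$. Let $I$ be the set of multiples of $q^\ell$ in $(3N/4,N]$, and put
$$
e_N:=\sum\bigl\{\phi_{|w|}:\ w\in\Ck,\ q^{-\ell-1}N\le|w|\le q^\ell N\bigr\}.
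$$
By \eqref{eq-inv}, $(\nu_k-\nu)(X)\le Ce_N$ for $k\in I$. Consider the words $u$ such that
$$
N\le|u|\le3N/2\qquad\mbox{and}\qquad\nu[u]>(1-\delta)\phi_{|u|}.
$$
Let $\Uk$ consist of those among them which are minimal for the prefix order, and let $U_N=\bigcup_{u\in\Uk}[u]$.

Let $k\in I$ and $u\in\Uk$ with $u_k=a$. Note that $k\le|u|<qk$. Since $A^\ell>0$, we can alter the digits of $u$ at the $\ell$ sites $qk^-,q^2k^-,\ldots,k$ to get a word $u'$ with $u'_k=b$. Take a $k$-equivalence class of words of length $k^+$ that contains an extension of $u$, and let $j$ be the digit at the site $k^+$ in this class. The class contains exactly $A^\ell(a,j)$ extensions of $u$ and $A^\ell(b,j)$ extensions of $u'$, all with the same $\nu_k$-mass. By \eqref{eq-PF},
$$
\nu_k[u']\ge\frac{1+\delta}{1-\delta}\,\nu_k[u]\ge\frac{1+\delta}{1-\delta}\,\nu[u],\qquad\mbox{whereas}\qquad\nu[u']\le\phi_{|u|}\le\frac{\nu[u]}{1-\delta}\,.
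$$
Thus $(\nu_k-\nu)[u']\ge\delta\,\nu[u]$. For fixed $k$, a point of $[u']$ and the $\ell$ original digits determine $u$, because no word of $\Uk$ is a prefix of another. So each point lies in $[u']$ for at most $m^\ell$ words $u$. Summing over $u$, we get
\begin{equation}\label{eq-rare}
\nu\bigl(U_N\cap\{x_k=a\}\bigr)\le Ce_N\qquad\mbox{for all}\ k\in I.
\end{equation}

{\em Step 3: the digit $a$ occurs with positive frequency.}
Under $\nu_k$, the conditional probability that $x_k=a$, given the digits outside $S_k$, is
$$
p_k(x)=\frac{A^\ell(x_{k^-},a)\,A^\ell(a,x_{k^+})}{A^{2\ell}(x_{k^-},x_{k^+})}\ge m^{-2\ell}.
$$
Let $Y_k={\bf 1}_{\{x_k=a\}}-p_k$, so that $|Y_k|\le1$. Distinct $k,k'\in I$ lie in different chains, so $Y_{k'}$ does not depend on the digits in $S_k$. Hence $\int Y_kY_{k'}\,d\nu_k=0$, and $|\int Y_kY_{k'}\,d\nu|\le Ce_N$. The average $Y=|I|^{-1}\sum_{k\in I}Y_k$ therefore satisfies $\int Y^2\,d\nu\le C(e_N+1/N)$. By \eqref{eq-rare} and the Cauchy--Schwarz inequality,
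$$
m^{-2\ell}\nu(U_N)\le\frac1{|I|}\sum_{k\in I}\int_{U_N}p_k\,d\nu\le Ce_N+\Bigl|\int_{U_N}Y\,d\nu\Bigr|\le Ce_N+C\sqrt{\nu(U_N)\,(e_N+1/N)}\,.
$$
It follows that $\nu(U_N)\le C(e_N+1/N)$.

Now let $N$ run over the numbers $\lfloor(5/4)^j\rfloor$ with $j$ large. Each $w\in\Ck$ contributes to boundedly many $e_N$, so $\sum_Ne_N<\infty$ by \eqref{eq-flow}. By the Borel--Cantelli lemma, $\nu$-a.e.\ $x$ lies in only finitely many $U_N$. The intervals $[N,3N/2]$ cover all large integers, and the proposition follows. \qed

\head{Proof of Theorem~\ref{th-dich}.}
Fix $\lambda\in(1-\delta,1)$. Given any positive sequence $\phi_n\to0$, let $F$ be its content, and let $F_N$ be the content for the sequence equal to $\phi_n$ for $n<N$ and to $\lambda\phi_n$ for $n\ge N$. We first show that
\begin{equation}\label{eq-cont}
\lim_{N\to\infty}F_N(\es)=F(\es).
\end{equation}
The functions $F_N$ increase to a limit $F_\infty$ with $\lambda F\le F_\infty\le F$. This limit satisfies \eqref{eq-loc}, and it satisfies \eqref{eq-rec} with the original sequence $(\phi_n)$. Let $\Ck$, $K_n$, $K$ and $\nu$ be the objects associated with $F_\infty$. Cover each $[v]$, $v\in K_n$, almost optimally by cylinders of length at least $n$. This gives
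$$
\Nk^\phi(K)\le\liminf_{n\to\infty}\sum_{v\in K_n}F(v)\le\lambda^{-1}\lim_{n\to\infty}\sum_{v\in K_n}F_\infty(v)=\lambda^{-1}\nu(X).
$$
On the other hand, Propositions~\ref{prop-mass} and~\ref{prop-gap} give $\nu(X)=\nu(K)\le(1-\delta)\,\Nk^\phi(K)$. As $1-\delta<\lambda$, we conclude that $\nu=0$. Using \eqref{eq-flow} for $F_\infty$, we obtain
$$
F(\es)\le\sum_{w\in\Ck,\ |w|\le n}\phi_{|w|}+\sum_{v\in K_n}F(v)\le F_\infty(\es)+\lambda^{-1}\sum_{v\in K_n}F_\infty(v)\ \longrightarrow\ F_\infty(\es),
$$
which proves \eqref{eq-cont}.

Suppose that $\Hk^\phi(\Xi_A)>0$, so that $F(\es)>0$. Applying \eqref{eq-cont} repeatedly, choose $0=N_0<N_1<N_2<\cdots$ with the following property: if the terms with $n\ge N_j$ are multiplied by $\lambda$, successively for $j=1,2,\ldots$, then at every stage the content of $\es$ exceeds $F(\es)/2$. Put $\psi_n=\lambda^j\phi_n$ for $N_j\le n<N_{j+1}$. Every cover of $X$ by cylinders has a finite subcover, whose cost for $(\psi_n)$ equals its cost at some finite stage. Hence $\Nk^\psi(X)\ge F(\es)/2>0$. Multiplying $\phi$ by a nondecreasing function equal to $\psi_n/\phi_n$ at $m^{-n}$, we get a gauge $\psi$ with $\psi/\phi\to0$ and $\Hk^\psi(\Xi_A)>0$. Every set of finite $\Hk^\phi$-measure is $\Hk^\psi$-null, so countably many such sets cannot cover $\Xi_A$. \qed

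\section{Proof of Theorem~\ref{th-osc}}\label{sec-osc}

We keep the setting of Section~\ref{sec-dich}, and now $s=\dim_H(\Xi_A)$. Entropies are taken with natural logarithms.

Let $\Gamma$ be the set of finite prefixes of sequences in $\Sig_A$, including $\es$. For $v\in\ell^\infty(\Gamma)$ and $u\in\Gamma$ define
$$
\Lk v(u):=\ln\sum_{j:\ uj\in\Gamma}e^{v(uj)},\qquad P_v(u,j):=e^{v(uj)-\Lk v(u)}\quad(uj\in\Gamma).
$$
Thus $P_v(u,\cdot)$ is a probability vector. The map $\Lk$ is smooth and $1$-Lipschitz on $\ell^\infty(\Gamma)$, and $0\le v\le3\ln m$ implies $0\le\Lk v\le4\ln m$. Let $\eps_0=\ln(3/2)$. For $|\eps|\le\eps_0$ we have $e^\eps/q\le3/4$, so the equation
\begin{equation}\label{eq-v}
v_\eps=\frac{e^\eps}{q}\,\Lk v_\eps
\end{equation}
has a unique bounded solution, and $0\le v_\eps\le3\ln m$. By the implicit function theorem, $\eps\mapsto v_\eps$ is smooth. Let $\mu_\eps$ be the probability measure on $\Sig_A$ under which the prefix $u$ is followed by the digit $j$ with probability $P_{v_\eps}(u,j)$. The measure $\mu_0$ is the optimal measure of \cite{KPS2}, and the dimension formula proved there reads
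$$
s\ln m=(q-1)\,v_0(\es).
$$

Let $\gamma$ be the derivative of $v_\eps$ at $\eps=0$. Differentiating \eqref{eq-v}, we get
\begin{equation}\label{eq-gamma}
\gamma(u)=v_0(u)+\frac1q\sum_jP_{v_0}(u,j)\,\gamma(uj).
\end{equation}
Write $\Var_u\gamma$ for the variance of $j\mapsto\gamma(uj)$ under $P_{v_0}(u,\cdot)$, and set
\begin{equation}\label{eq-sigma}
\sigma^2:=\sum_{u\in\Gamma}q^{-|u|}\mu_0[u]\,\Var_u\gamma,\qquad\kappa:=\frac{q-1}q\,\sigma^2,\qquad c_*:=\frac{\kappa(\ln q)^2}{2\ln m}\,.
\end{equation}
These constants are positive. Indeed, for $u\ne\es$, the values $v_0(u)$ and $\gamma(u)$ depend only on the last digit of $u$. If $\Var_\es\gamma=0$, then $\gamma$ is the same for all digits. By \eqref{eq-gamma} so is $v_0$, and then \eqref{eq-v} forces the row sums of $A$ to be equal.

For the golden mean shift, $v_0(u)=-\frac12\ln p$ if $u$ ends in $1$. For all other $u$ we have $v_0(u)=-\ln p$ and $P_{v_0}(u,\cdot)=(p,1-p)$. By \eqref{eq-gamma}, the difference $\Delta=\gamma(0)-\gamma(1)$ satisfies $\Delta=-\frac12\ln p-\frac12(1-p)\Delta$, so $\Delta=-(\ln p)/(3-p)$. The sum $Z$ of $2^{-|u|}\mu_0[u]$ over the prefixes not ending in $1$ satisfies $Z=1+\frac p2Z+\frac{1-p}4Z$, so $Z=4/(3-p)$. Hence $\sigma^2=Zp(1-p)\Delta^2$, and \eqref{eq-sigma} agrees with \eqref{eq-cstar}.

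Let $E_L(\eps)$ be the entropy of the first $L$ digits under $\mu_\eps$. For $|u|=L$, the function $\ln\mu_\eps[u]$ and its first three derivatives in $\eps$ are $O(L)$. Therefore $E_L$ and its first three derivatives are $O(L^4)$, uniformly for $|\eps|\le\eps_0$. This justifies the termwise differentiations below. Put $\theta_L=(q-1)^2q^{-L-1}$.

\begin{lemma}\label{lem-sums}
With all sums taken over $L\ge1$,
$$
\sum\theta_LE_L(0)=s\ln m,\qquad\sum\theta_LE_L'(0)=0,\qquad\sum\theta_LLE_L'(0)=-\sum\theta_LE_L''(0)=\kappa.
$$
\end{lemma}

\noindent{\bf Proof.}
Let $\rho=e^\eps/q$. For every $\omega\in\Sig_A$, the series $-\sum_{r\ge0}\rho^r\ln P_{v_\eps}(\omega_1^r,\omega_{r+1})$ telescopes, by \eqref{eq-v}, to $\Lk v_\eps(\es)$. Integrating with respect to $\mu_\eta$ gives
\begin{equation}\label{eq-var}
(1-\rho)\sum_{L\ge1}\rho^{L-1}E_L(\eta)=\Lk v_\eps(\es)-\sum_{u\in\Gamma}\rho^{|u|}\mu_\eta[u]\,D\bigl(P_{v_\eta}(u,\cdot)\,\|\,P_{v_\eps}(u,\cdot)\bigr),
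\end{equation}
where $D$ denotes relative entropy. When $\eps=0$, this relative entropy is $\frac12\eta^2\Var_u\gamma+O(|\eta|^3)$, uniformly in $u$. Multiplying \eqref{eq-var} by $1-1/q$, we obtain
$$
\sum\theta_LE_L(\eta)=s\ln m-\tfrac12\kappa\eta^2+o(\eta^2),
$$
which evaluates three of the four sums. For any $|\eps|<\eps_0$, the right side of \eqref{eq-var} is maximal at $\eta=\eps$, so $\sum e^{\eps L}q^{-L}E_L'(\eps)=0$. Differentiating at $\eps=0$ gives the remaining identity. \qed

\medskip

Call a function $f\in C^2[0,\infty)$ {\em $B$-regular} if
$$
|f|\le\frac{\eps_0}{2\ln q}\qquad\mbox{and}\qquad|f^{(j)}(t)|\le B(1+t)^{-1-j}\quad\mbox{for}\ j=0,1,2.
$$
For such $f$ let $\eps(i)=2f(\ln i)\ln q$. Let $\Pf$ be the measure on $X$ under which the restrictions to the chains $J(i)$ are independent, with laws $\mu_{\eps(i)}$. Denote by $H_n$ the entropy of $x_1^n$ under $\Pf$.

\begin{prop}\label{prop-ent}
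For a $B$-regular function $f$ and $n\ge2$,
$$
\frac{H_n}{n\ln m}=s-4c_*\,(f'+f^2)(\ln n)+O\bigl((\ln n)^{-3}\bigr),
$$
where the implied constant depends on $f$ only through $B$.
\end{prop}

\noindent{\bf Proof.}
Let $t=\ln n$, $\alpha=2f(t)\ln q$ and $\beta=2f'(t)\ln q$. For $i\le n$ with $q\nmid i$, let $\tau_i=\ln(n/i)$, and let $L_i$ be the number of elements of $J(i)$ in $[1,n]$. Thus $L_i=L$ exactly when $nq^{-L}<i\le nq^{1-L}$. We have
$$
H_n=\sum_iE_{L_i}(\eps(i))\qquad\mbox{and}\qquad\sum_iL_i^6=O(n).
$$
Suppose that $i>\sqrt n$ and $L_i=L$. Then $\tau_i\le\min\{t/2,L\ln q\}$, so
$$
\eps(i)=O(t^{-1}),\qquad\eps(i)=\alpha-\tau_i\beta+O(L^2t^{-3}),\qquad\eps(i)^2=\alpha^2+O(Lt^{-3}).
$$
By Taylor's formula,
$$
E_L(\eps(i))=E_L(0)+E_L'(0)(\alpha-\tau_i\beta)+\tfrac12E_L''(0)\alpha^2+O(L^6t^{-3}).
$$
The indices $i\le\sqrt n$ contribute only $O(\sqrt n\,t^4)$ to the sum of either side, so we may sum this expansion over all $i$. The number of indices with $L_i=L$ is $\theta_Ln+O(1)$. Comparison with an integral shows that the sum of $\tau_i$ over them is $\theta_Ln(L\ln q-b)+O(L)$, where $b=\frac1{q-1}\int_1^q\ln y\,dy$ does not depend on $L$. Only the values $L\le1+\log_qn$ occur. So these errors, and the tails of the series in Lemma~\ref{lem-sums} multiplied by $n$, contribute at most a power of $t$. That lemma now gives
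$$
H_n/n=s\ln m-\kappa\beta\ln q-\tfrac12\kappa\alpha^2+O(t^{-3}).
$$
Since $2\kappa(\ln q)^2=4c_*\ln m$, this is the assertion. \qed

\medskip

We use two classical facts \cite[Chapter XI]{Hartman}. By Sturm's comparison theorem, if $y''+Gy=0$ is oscillatory, it remains so when $G$ is increased. By the Riccati criterion, the equation is non-oscillatory if and only if $f'+f^2+G\le0$ has a $C^1$ solution on some half-line $[t_0,\infty)$. In that case $f=y'/y$, for a nontrivial solution $y$, gives equality for large $t$.

\begin{lemma}\label{lem-ode}
Let $G$ be $C^1$ for large $t$, with $t^2G(t)\to\frac14$ and $G'(t)=O(t^{-3})$.

{\bf (i)} If $y''+Gy=0$ is non-oscillatory, then for some $B$ there is a $B$-regular $f$ such that $f'+f^2+G\le-t^{-5/2}$ for all large $t$.

{\bf (ii)} If it is oscillatory, then there are $B$ and $t_0$ such that for every $T\ge t_0$ there is a $B$-regular $f$ with
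$$
f'+f^2+G\ge t^{-5/2}\ \mbox{on}\ [t_0,\infty),\qquad f(t)=1/t\ \mbox{on}\ [t_0,T],\qquad f(t)\le-1/t\ \mbox{for all large}\ t.
$$
The restriction of $f$ to $[0,t_0]$ does not depend on $T$.
\end{lemma}

\noindent{\bf Proof.}
Fix a smooth nondecreasing function $\zeta$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.

(i) Let $f_0'+f_0^2+G=0$ on a half-line. The function $z=tf_0$ satisfies
$$
\frac{dz}{d\ln t}=-\bigl(z-\tfrac12\bigr)^2+o(1).
$$
Given $\eta>0$, for large $t$ the right side is at most $-\frac12(z-\frac12)^2$ whenever $|z-\frac12|\ge\eta$. So $z$ eventually stays below $\frac12+\eta$. It cannot be below $\frac12-\eta$ at a large time, since it would then reach $-\infty$ in finite time. Thus $tf_0\to\frac12$, and the equation gives $f_0'=O(t^{-2})$ and $f_0''=O(t^{-3})$. For $f=f_0+4t^{-3/2}$ we have
$$
f'+f^2+G=(-6+8tf_0+16t^{-1/2})\,t^{-5/2}=(-2+o(1))\,t^{-5/2}.
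$$
Multiplying $f$ by $\zeta(t/t_1)$, with $t_1$ large, makes it $B$-regular for some $B$.

(ii) The function $\widetilde G=G-t^{-5/2}$ also satisfies the hypotheses of the lemma. The equation $y''+\widetilde Gy=0$ is oscillatory, since otherwise part (i) would give a solution of $f'+f^2+G\le0$ on a half-line. Choose $t_0$ so that $0<t^2\widetilde G\le\frac13$ and $2/t\le\eps_0/(2\ln q)$ for $t\ge t_0/2$. Let $z=1$ on $(0,T]$, and for $t\ge T$ let $z$ solve
\begin{equation}\label{eq-z}
tz'=z-z^2+7\zeta(-z)-\zeta(t/T)\,t^2\widetilde G.
\end{equation}
The right side is nonpositive at $z=1$ and positive at $z=-2$, so $z$ exists for all $t$ and stays in $[-2,1]$. By \eqref{eq-z} and its derivative, $tz'$ and $t^2z''$ are bounded uniformly in $T$. Hence $f(t)=\zeta(2t/t_0)\,z(t)/t$ is $B$-regular, with $B$ independent of $T$. For $t\ge t_0$,
$$
t^2(f'+f^2+\widetilde G)=7\zeta(-z)+\bigl(1-\zeta(t/T)\bigr)\,t^2\widetilde G\ge0.
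$$
If $z\ge-1$ on all of $[2T,\infty)$, then $f'+f^2+\widetilde G=0$ there, contradicting oscillation. So $z<-1$ at some time. This persists, because the right side of \eqref{eq-z} is negative at $z=-1$. \qed

\medskip

We first prove the conclusion of Theorem~\ref{th-osc} when, instead of monotonicity, we have
\begin{equation}\label{eq-smooth}
g\in C^1,\qquad t^2g(t)\to c_*,\qquad g'(t)=O(t^{-3}).
\end{equation}
Put $G=g/(4c_*)$ and $h_n=-\ln\phi_n$. For large $n$ we have $h_n=n\ln m\,(s+g(\ln n+\ln\ln m))$. So Proposition~\ref{prop-ent} gives, for $B$-regular $f$,
\begin{equation}\label{eq-main}
h_n-H_n=4c_*\,n\ln m\,\Bigl[(f'+f^2+G)(\ln n)+O\bigl((\ln n)^{-3}\bigr)\Bigr].
\end{equation}

\head{Proof of the lower bound in Theorem~\ref{th-osc}, under \eqref{eq-smooth}.}
Suppose that \eqref{eq-ode} is non-oscillatory, and take $f$ from Lemma~\ref{lem-ode}(i). By \eqref{eq-main}, there is $c>0$ such that $H_n-h_n\ge cn(\ln n)^{-5/2}$ for large $n$. Under $\Pf$, the variable $-\ln\Pf[x_1^n]$ has mean $H_n$. It is a sum of independent terms, one for each chain, and the term for $J(i)$ lies in $[0,4L_i\ln m]$. Since $\sum_iL_i^2=O(n)$, Hoeffding's inequality \cite{Hoeffding} gives
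$$
\Pf\bigl(-\ln\Pf[x_1^n]\le H_n-n^{2/3}\bigr)\le\exp(-c'n^{1/3})
$$
with $c'>0$. By the Borel--Cantelli lemma, $\Pf[x_1^n]/\phi_n\to0$ for $\Pf$-a.e.\ $x$. By Proposition~\ref{prop-mass}, every Borel set of finite $\Nk^\phi$-measure is $\Pf$-null. Hence $\Nk^\phi$ is not $\sigma$-finite on $X$. \qed

\head{Proof of the upper bound in Theorem~\ref{th-osc}, under \eqref{eq-smooth}.}
Suppose that \eqref{eq-ode} is oscillatory, and take $f$ from Lemma~\ref{lem-ode}(ii) with a large $T$. In this proof $c$, $C$ and $n_0$ are positive constants independent of $T$. Define
$$
W_k:=\frac1k\exp\Bigl(2\int_0^{\ln k}f(t)\,dt\Bigr),\qquad w_n:=W_n-W_{n+1},\qquad\rho_k:=\frac{W_{qk}}{W_k}\,.
$$
The bound $2|f|\le\eps_0/\ln q<0.6$ gives $w_n\ge cW_n/n$ and $\rho_k\le3/4$. Moreover $\sum_nw_n=W_1=1$. Since $f\le-1/t$ eventually, we have $\sum_nnw_n=\sum_kW_k<\infty$, so all the series below converge absolutely.

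By the contraction principle, there are functions $V_k:\Gamma\to[0,3\ln m]$, $k\ge1$, such that
$$
V_k=\rho_k\,\Lk V_{qk}.
$$
Let $\Q$ be the probability measure on $X$ with independent chains, under which the digit at site $k$ has conditional law $P_{V_k}(u,\cdot)$, where $u\in\Gamma$ lists the earlier digits of the same chain. For $x\in X$ let
$$
I_k(x):=-\ln P_{V_k}(u,x_k)=\Lk V_k(u)-V_k(ux_k).
$$
As $W_kV_k=W_{qk}\Lk V_{qk}$, the series $\sum_kW_kI_k(x)$ telescopes along each chain. Thus, for {\em every} $x\in X$,
\begin{equation}\label{eq-tele}
-\sum_nw_n\ln\Q[x_1^n]=\sum_kW_kI_k(x)=\sum_{q\nmid i}W_i\,\Lk V_i(\es)=:\Pi.
\end{equation}

We estimate the constant $\Pi$ by integrating \eqref{eq-tele} with respect to $\Pf$. This gives
$$
\Pi=\sum_nw_nH_n+\sum_kW_kD_k,
$$
where, for $k\in J(i)$, the number $D_k$ is an average over $u$ of $D(P_{v_{\eps(i)}}(u,\cdot)\,\|\,P_{V_k}(u,\cdot))$. For any $v,V\in\ell^\infty(\Gamma)$, with expectations taken under $P_v(u,\cdot)$, Hoeffding's lemma gives
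$$
D\bigl(P_v(u,\cdot)\,\|\,P_V(u,\cdot)\bigr)=\ln{\mathbb E}\,e^{V-v}-{\mathbb E}(V-v)\le\tfrac12\|V-v\|_\infty^2.
$$
Fix $i$ with $q\nmid i$, and let $d_r=\|V_{iq^r}-v_{\eps(i)}\|_\infty$. The bound on $f'$ shows that
$$
\bigl|\rho_{iq^r}-e^{\eps(i)}/q\bigr|\le C(r+1)(1+\ln i)^{-2}.
$$
Comparing the equations for $V_{iq^r}$ and $v_{\eps(i)}$, we get $d_r\le C(r+1)(1+\ln i)^{-2}+\frac34d_{r+1}$. The sequence $d_r$ is bounded, so iteration yields $d_r\le C(r+1)(1+\ln i)^{-2}$. Since $W_{iq^r}\le(3/4)^rW_i$, it follows that
\begin{equation}\label{eq-Pi}
\Pi\le\sum_nw_nH_n+C\sum_nW_n(1+\ln n)^{-4}.
\end{equation}

By \eqref{eq-main} and Lemma~\ref{lem-ode}(ii), $w_n(h_n-H_n)\ge cW_n(\ln n)^{-5/2}$ for $n\ge n_0$. If $n_0$ is large enough, this absorbs the error terms of \eqref{eq-Pi} with $n\ge n_0$, and the terms with $n<n_0$ are bounded independently of $T$. For $t_0\le\ln n\le T$, the weight $W_n$ is a fixed constant times $(\ln n)^2/n$. Therefore
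$$
M:=\sum_nw_nh_n-\Pi\ \ge\ c\sum_{n\ge n_0}W_n(\ln n)^{-5/2}-C\ \ge\ c\sqrt T-C.
$$
By \eqref{eq-tele}, $\sum_nw_n(h_n+\ln\Q[x_1^n])=M$ for every $x\in X$. As $(w_n)$ is a probability vector, every $x$ has a prefix $x_1^n$ with $\phi_n\le e^{-M}\Q[x_1^n]$. The shortest such prefixes give a cover of $X$ by disjoint cylinders, of cost at most $e^{-M}$. Letting $T\to\infty$, we see that $X$ has content zero, so $\Nk^\phi(X)=0$. \qed

\head{End of the proof of Theorem~\ref{th-osc}.}
The substitution $t=e^\tau$, $y(t)=t^{1/2}Y(\tau)$ turns \eqref{eq-ode} into
\begin{equation}\label{eq-Y}
Y''+RY=0,\qquad\mbox{where}\ \ R(\tau)=\frac{t^2g(t)}{4c_*}-\frac14\,.
\end{equation}
By hypothesis, $R$ is continuous and eventually monotone. Increasing $R$ decreases $\phi$. Condition \eqref{eq-smooth} says that $R$ is $C^1$, tends to $0$, and has bounded derivative. There are three cases.

If $R\le0$ eventually, then \eqref{eq-Y} is non-oscillatory, and comparison with the gauge given by $R\equiv0$ shows that the measure is not $\sigma$-finite. If $\lim R>0$, then \eqref{eq-Y} is oscillatory, and comparison with the gauge given by $R(\tau)=\tau^{-2}$, whose equation is also oscillatory, shows that the measure is zero.

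In the remaining case $R$ decreases to $0$. Put $R_-(\tau)=\int_\tau^{\tau+1}R$ and $R_+(\tau)=R_-(\tau-1)$. Then $R_-\le R\le R_+$ for large $\tau$, and both $R_\pm$ give gauges satisfying \eqref{eq-smooth}. Being translates of each other, their equations are both oscillatory or both non-oscillatory. By Sturm's theorem, \eqref{eq-Y} is of the same type. Since $\phi$ lies between these two gauges, the conclusion follows. \qed

\head{Proof of Corollary~\ref{cor-logs}.}
This is the classical scale of iterated logarithms in oscillation theory. For $d=0$, equation \eqref{eq-ode} is Euler's equation $y''+\lambda y/(4t^2)=0$, which is oscillatory exactly when $\lambda>1$. For $d\ge1$, the substitution \eqref{eq-Y} gives the same equation with $d-1$ in place of $d$. \qed

\section{Generalization}

We now state the result for all primitive multiplicative shifts of finite type. Let $m,q\ge2$ and let $A$ be a primitive $0$-$1$ matrix of size $m\times m$. By \cite{KPS2},
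$$
s:=\dim_H(\Xi_A)=\frac{q-1}q\log_m\sum_it_i,\qquad\mbox{where}\ \ t_i^q=\sum_jA(i,j)t_j,\ \ t_i>1.
$$
Define a probability row vector $\bar p$, a stochastic matrix $P$ and a column vector $\gamma$ by
$$
\bar p_i=\frac{t_i}{\sum_jt_j}\,,\qquad P(i,j)=\frac{A(i,j)\,t_j}{t_i^q}\,,\qquad\gamma=(I-q^{-1}P)^{-1}(\ln t_i)_i,
$$
and put
$$
c_*(A,q):=\frac{(q-1)(\ln q)^2}{2q\ln m}\Bigl(\Var_{\bar p}\gamma+\sum_i\bigl(\bar p\,(qI-P)^{-1}\bigr)_i\Var_{P(i,\cdot)}\gamma\Bigr).
$$

\begin{theorem}\label{th-gen}
{\rm (i)} If all row sums of $A$ are equal, then $0<\Hk^s(\Xi_A)<\infty$.

{\rm (ii)} Otherwise $c_*(A,q)>0$, and Theorem~\ref{th-dich}, Theorem~\ref{th-osc} and Corollary~\ref{cor-logs} hold for $\Xi_A$, with $s=\dim_H(\Xi_A)$ and $c_*=c_*(A,q)$.

Thus some gauge gives $\Xi_A$ positive and $\sigma$-finite measure if and only if all row sums of $A$ are equal.
\end{theorem}

\noindent{\bf Proof.}
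If all row sums equal $d$, there are $m^{n-\lfloor n/q\rfloor}d^{\lfloor n/q\rfloor}$ words of length $n$, a number comparable to $m^{ns}$. They all have the same number of continuations, so there is a probability measure on $X$ giving them equal mass for every $n$. Covering by these words and applying Proposition~\ref{prop-mass} proves (i). Part (ii) was proved in Sections~\ref{sec-dich} and~\ref{sec-osc}. Indeed, $v_0(u)=\ln t_i$ when $u$ ends in $i$, so $c_*(A,q)$ is the constant in \eqref{eq-sigma}. \qed

\head{Remarks.}
1. Primitivity cannot be replaced by irreducibility in Theorem~\ref{th-gen}. Take $q=2$ and
$$
A=\begin{pmatrix}0&1&1\\1&0&0\\1&0&0\end{pmatrix}.
$$
The row sums of $A$ are unequal, but those of $A^2$ are equal. So all words of length $4^j$ have the same number of extensions of length $4^{j+1}$. If $M_j$ is the number of words of length $4^j$, there is therefore a probability measure giving each of them mass $1/M_j$, for every $j$. A gauge with $\phi_n=1/M_j$ for $4^j\le n<4^{j+1}$ then satisfies $\Nk^\phi(X)=1$.

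\smallskip
2. Section~\ref{sec-osc} uses $\Sig_A$ only through its tree of prefixes and the inequality $\sigma^2>0$. Hence Theorem~\ref{th-osc} also holds, with $c_*$ given by \eqref{eq-sigma}, for the multiplicative subshift of \cite{KPS2} built from any closed set $\Omega\subset\{0,\ldots,m-1\}^\N$ for which $\sigma^2>0$.

\begin{thebibliography}{99}

\bibitem{Davies} R. O. Davies, Sets which are null or non-sigma-finite for every translation-invariant measure, Mathematika 18 (1971), 161--162.

\bibitem{EK} M. Elekes, T. Keleti, Borel sets which are null or non-$\sigma$-finite for every translation invariant measure, Adv. Math. 201 (2006), 102--115.

\bibitem{Fan} A.-H. Fan, L. Liao, J.-H. Ma, Level sets of multiple ergodic averages, Monatsh. Math. 168 (2012), 17--26.

\bibitem{FH} D.-J. Feng, W. Huang, Variational principle for weighted topological pressure, J. Math. Pures Appl. 106 (2016), 411--452.

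\bibitem{Hardy} G. H. Hardy, Orders of Infinity, Cambridge University Press, 1910.

\bibitem{Hartman} P. Hartman, Ordinary Differential Equations, Wiley, 1964.

\bibitem{Hoeffding} W. Hoeffding, Probability inequalities for sums of bounded random variables, J. Amer. Statist. Assoc. 58 (1963), 13--30.

\bibitem{KPS1} R. Kenyon, Y. Peres, B. Solomyak, Hausdorff dimension of the multiplicative golden mean shift, C. R. Math. Acad. Sci. Paris 349 (2011), 625--628.

\bibitem{KPS2} R. Kenyon, Y. Peres, B. Solomyak, Hausdorff dimension for fractals invariant under multiplicative integers, Ergodic Theory Dynam. Systems 32 (2012), 1567--1584.

\bibitem{LG} S. P. Lalley, D. Gatzouras, Hausdorff and box dimensions of certain self-affine fractals, Indiana Univ. Math. J. 41 (1992), 533--568.

\bibitem{LP} R. Lyons, Y. Peres, Probability on Trees and Networks, Cambridge University Press, 2016.

\bibitem{Peres} Y. Peres, The self-affine carpets of McMullen and Bedford have infinite Hausdorff measure, Math. Proc. Cambridge Philos. Soc. 116 (1994), 513--526.

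\bibitem{PS} Y. Peres, B. Solomyak, The multiplicative golden mean shift has infinite Hausdorff measure, in: Further Developments in Fractals and Related Fields, Birkh\"auser, 2013; arXiv:1201.5842.

\bibitem{QW} H. Qiu, Q. Wang, Critical Hausdorff measure for higher-dimensional Bedford--McMullen subshifts, preprint (2026), arXiv:2609.29642.

\bibitem{RT} C. A. Rogers, S. J. Taylor, Functions continuous and singular with respect to a Hausdorff measure, Mathematika 8 (1961), 1--31.

\end{thebibliography}

\end{document}
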